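# Exact Quantum Cramér–Rao Bounds for Moment Estimation of Subdiffraction Incoherent Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately any measurement can estimate the moments of an arbitrary incoherent object whose size $\Delta$ is far below the diffraction limit. The scaling of the error with $\Delta$ was known. Its prefactor was open, as was the question of whether spatial-mode demultiplexing (SPADE) attains it. We obtain the exact prefactor for every moment order and in every dimension, and we attain it with an exactly unbiased measurement. In one dimension the prefactor has a closed form in terms of orthogonal polynomials. It shows that SPADE is suboptimal for every extended object at every order $\mu\ge4$, by a factor that grows exponentially with $\mu$. We also find 1) the exact minimax constant over all objects, which is attained by modes shaped as Chebyshev polynomials, and 2) the exact trade-off between moments in one dimension when photons are measured one at a time.

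## I. Introduction

### A. The subdiffraction regime

A camera records little about an object that is much smaller than its point-spread function. Sorting the light into spatial modes before counting photons can reveal far more. This was first shown for two point sources [1]. The method, called SPADE, was then extended to arbitrary objects and apertures [2]–[4]. A recent review is [5].

### B. Inference from moments

A small object of unknown shape is naturally described by its moments. Let the object have size $\Delta\ll1$ in units of the point-spread width. From $N$ photons, SPADE estimates the moment of order $\mu$ with a mean-square error of order $\Delta^{2\lfloor\mu/2\rfloor}/N$. No measurement improves this exponent [6]–[8].

Tan and Tsang [9] compared SPADE with numerically computed quantum bounds. The two nearly agree for $\mu\le3$, and a gap opens at $\mu=4$. They left three problems open:

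1. Find the prefactor of the quantum bound as a function of $\mu$.
2. Decide whether the gap calls for a better measurement or a tighter bound.
3. Find the limit, and a measurement attaining it, when several parameters are estimated together.

We settle the first two problems. We settle the third for finite sets of moments, in any dimension for collective measurements and in one dimension for photon-by-photon measurements.

### C. Model of the light

The aperture is described by a probability measure $Q$ on the spatial frequencies $p\in\mathbb R^d$. A photon from a source at $y\in\mathbb R^d$ has the state $\psi_y(p)=e^{-ip\cdot y}$ in $\mathcal H=L^2(Q)$. Inner products are linear in the second argument.

We write $y=\Delta x$. Here $x$ ranges over a compact set $K\subset[-1,1]^d$ with nonempty interior, and $K=[-1,1]$ when $d=1$. For a finite signed measure $\nu$ on $K$, put
$$\rho_\nu=\int|\psi_{\Delta x}\rangle\langle\psi_{\Delta x}|\,d\nu(x).\tag{1}$$

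### D. Object and moment model

The object is an unknown probability measure $F$ on $K$. The parameter of interest is
$$\beta(F)=\int b\,dF,$$
where $b$ is a real polynomial of degree $\mu\ge1$. Throughout, $k=\lceil\mu/2\rceil$. For $b=x^\mu$, multiplying a mean-square error by $\Delta^{2\mu}$ converts it to physical units.

We call $F$ *extended* if no nonzero polynomial vanishes $F$-almost everywhere. For $d=1$ this means that $F$ has infinite support.

### E. Related work

Tsang [7], [8] proved the scaling law in one dimension. He used a Cholesky factorization of the moment matrix, an orthogonal-polynomial submodel, and the semiparametric theory of [10]. Our lower bound refines that choice of submodel.

Zhou and Jiang [6] found the best one-dimensional prefactors among measurements that stay fixed as $\Delta\to0$. These are the SPADE prefactors. Our measurements depend on $\Delta$, so their result does not apply to them.

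For a Gaussian aperture, SPADE is exactly optimal for the second moment, and unbiased estimators of the even moments are known [11]. In general, even the existence of unbiased estimators was regarded as difficult [8]. Object-dependent modes were optimized numerically in [12]. Recent work gives scaling laws for telescope arrays [13] and further numerical comparisons between SPADE and the quantum limit [14].

We also use several standard ideas. Two-stage estimation and information trade-offs for separate measurements appear in [15]. Joint measurement of observables whose commutators have zero mean is treated in [16]. Chebyshev polynomials have a similar extremal role in regression design [17].

*Our main contribution is the exact leading constant of the quantum bound for every moment, together with measurements that attain it.* To our knowledge, this constant was not known beyond the second moment.

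Section II states the assumptions, and Section III derives the bound. Section IV treats adaptive and minimax estimation. Section V treats several moments, and Section VI concludes.

## II. Problem Formulation

We work under the following assumptions.

*1) Weak source:* The receiver holds $N$ photons in the state $\rho_F^{\otimes N}$.

*2) Known field of view:* $K$ and $\Delta$ are known. Nothing else about the object is assumed.

*3) Symmetric aperture:* $Q$ is invariant under $p\mapsto-p$.

*4) Regular aperture:* For some $c_0>0$ we have $\int e^{c_0|p|^2}dQ<\infty$, and $Q$ dominates $c_0$ times Lebesgue measure on some cube.

Gaussian, rectangular, circular and annular apertures all qualify. Every statement below is for sufficiently small $\Delta$. Constants in $O(\cdot)$ may depend on $Q$, $K$, $b$ and, unless stated otherwise, $F$. They never depend on $N$ or $\Delta$.

### A. Helstrom information and the quantum Cramér–Rao bound

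An *observable* is a bounded self-adjoint operator $X$. Put
$$\|X\|_\rho^2=\operatorname{tr}\rho_FX^2=\int\|X\psi_{\Delta x}\|^2dF.$$
The Helstrom information in the direction $\nu$ and the semiparametric Helstrom bound [8]–[10] are
$$J_F(\nu)=\sup_{\|X\|_\rho\le1}(\operatorname{tr}\rho_\nu X)^2,\qquad H_b(F)=\sup_\nu\frac{(\int b\,d\nu)^2}{J_F(\nu)}.\tag{2}$$
The second supremum runs over $\nu=sF$ with $s\in L^1(F)$, $\int s\,dF=0$ and $0<J_F(\nu)<\infty$. The function $s$ is called the score.

We use two standard results.

- *Quantum information inequality* [18], [19]. Let $s$ be a bounded score and $F_t=(1+ts)F$. Any measurement of $\rho_{F_t}^{\otimes N}$ has Fisher information at most $NJ_{F_t}(sF)$ about $t$.
- *Van Trees inequality* [20]. If a regular model on $[-\tau,\tau]$ has Fisher information at most $I$, then every estimator satisfies $\sup_t\mathbb E_t(\hat t-t)^2\ge1/(I+\pi^2/\tau^2)$.

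### B. The aperture matrix and the moment matrix

For a multi-index $\alpha$, let $w_\alpha=(-ip)^\alpha/\alpha!$. Since $p^{2\alpha}\le\alpha!\,c_0^{-|\alpha|}e^{c_0|p|^2}$, there is a constant $A$ such that
$$\psi_y=\sum_\alpha y^\alpha w_\alpha,\qquad\|w_\alpha\|\le A^{|\alpha|+1}/\sqrt{\alpha!}.\tag{3}$$
By Assumption 3, all inner products among the $w_\alpha$ and $\psi_y$ are real. Also $\langle w_\alpha,w_\gamma\rangle=0$ when $|\alpha|+|\gamma|$ is odd.

All matrices below are indexed by multi-indices of degree at most $k$. The Gram matrix $W=[\langle w_\alpha,w_\gamma\rangle]$ is positive definite by Assumption 4. Let $G$ be $W^{-1}$ with every entry outside the block $|\alpha|=|\gamma|=k$ set to zero.

For $|\alpha|=k$, let $w_\alpha^\circ$ be the component of $w_\alpha$ orthogonal to all $w_\gamma$ with $|\gamma|<k$. By block inversion, the Gram matrix of the $w_\alpha^\circ$ is the inverse of the nonzero block of $G$.

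Let $v(x)=(x^\alpha)_{|\alpha|\le k}$, and let $M=\int vv'\,dF$ be the moment matrix. A prime denotes the transpose. Define
$$\mathcal B_b=\{B\text{ real symmetric}:\ v'Bv=b\},\qquad c_B(x)=v(x)'BGBv(x).$$
The set $\mathcal B_b$ is a nonempty affine space. The constant that governs the problem is
$$C_b(F)=\min_{B\in\mathcal B_b}\int c_B\,dF=\min_{B\in\mathcal B_b}\operatorname{tr}(GBMB).\tag{4}$$
This is a finite-dimensional least-squares problem, so the minimum is attained.

## III. Main Result: Single Moment Case

We first construct a measurement for each $B\in\mathcal B_b$. We then show that the optimality condition for (4) yields a submodel with a matching lower bound.

### A. Construction of unbiased measurements

Define the dual modes $u_\alpha=\sum_\gamma(W^{-1})_{\alpha\gamma}w_\gamma$. Their Gram matrix is $W^{-1}$. By duality and parity,
$$a_\alpha(y):=\langle u_\alpha,\psi_y\rangle=y^\alpha+\text{terms of degree at least }|\alpha|+2.\tag{5}$$
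For $B\in\mathcal B_b$, put
$$X_B=\sum_{\alpha,\gamma}B_{\alpha\gamma}\Delta^{-|\alpha|-|\gamma|}\,|u_\alpha\rangle\langle u_\gamma|.\tag{6}$$
The mean of $X_B$ in the state $\psi_{\Delta x}$ is $b(x)+O(\Delta^2)$. Any bias dominates the error for large $N$, so we must remove it exactly.

Say that a function $f$ on $K$ has *cost at most $\Gamma$* if there are countably many observables $Y_j$ with
$$f(x)=\sum_j\langle\psi_{\Delta x},Y_j\psi_{\Delta x}\rangle,\qquad\sum_j\Gamma_j\le\Gamma,\qquad\Gamma_j:=\sup_{x\in K}\|Y_j\psi_{\Delta x}\|.$$
Cost is subadditive, and it has two uses.

First, choose $j$ with probability proportional to $\Gamma_j$, measure $Y_j$, and divide the result by that probability. This one-photon estimator has mean exactly $f(x)$ and second moment at most $\Gamma^2$.

Second, (2) gives
$$\Big|\int f\,d\nu\Big|\le\Gamma\sqrt{J_F(\nu)}.\tag{7}$$

**Lemma 1.** *Let $R(y)=\sum_{|\gamma|\ge m}R_\gamma y^\gamma$ have real coefficients satisfying $|R_\gamma|\le A^{|\gamma|+1}/\sqrt{\gamma!}$ for some $A$. Then $x\mapsto R(\Delta x)$ has cost $O(\Delta^{\lfloor m/2\rfloor})$. In particular, $x^\gamma$ has cost $O(\Delta^{-\lceil|\gamma|/2\rceil})$.*

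**Proposition 1.** *Uniformly over $x\in K$ and over $B$ in bounded subsets of $\mathcal B_b$,*
$$\|X_B\psi_{\Delta x}\|^2=\Delta^{-2k}\,[c_B(x)+O(\Delta)],\tag{8}$$
*and $b(x)-\langle\psi_{\Delta x},X_B\psi_{\Delta x}\rangle$ has cost $O(\Delta^{1-k})$. Consequently, there is a one-photon estimator with mean exactly $b(x)$ and second moment $\Delta^{-2k}[c_B(x)+O(\Delta)]$.*

*Proof:* Both statements are proved in Appendix A. ∎

### B. Computation of the Helstrom information

A matrix $S$ is *Hankel* if $S_{\alpha\gamma}$ depends only on $\alpha+\gamma$. If $F$ is extended, each such $S$ equals $\int s\,vv'\,dF$ for a unique polynomial $s$ of degree at most $2k$.

**Lemma 2.** *Let $F$ be extended, and let $Z$ be a real matrix whose rows of degree less than $k$ vanish. Suppose that $S=\frac12(ZM+MZ')$ is Hankel, and let $s$ be the corresponding polynomial. Put*
$$\chi_x=\sum_{|\alpha|=k}(Zv(x))_\alpha\,w_\alpha^\circ .$$
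*Then $\int s\,dF=0$. Moreover, for every observable $X$ on any Hilbert space containing $\mathcal H$,*
$$\operatorname{tr}\rho_{sF}X=\Delta^k\operatorname{Re}\int\langle\chi_x,X\psi_{\Delta x}\rangle\,dF+O(\Delta^{k+1})\|X\|_\rho,\tag{9}$$
*with a constant independent of $X$.*

**Proposition 2.** *For every $d$, every $b$ and every extended $F$, we have $C_b(F)>0$ and*
$$H_b(F)=\Delta^{-2k}\,[C_b(F)+O(\Delta)].\tag{10}$$
*There is a polynomial score $s$ of degree at most $2k$, independent of $\Delta$, with*
$$\int bs\,dF=C_b(F),\qquad J_F(sF)\le\Delta^{2k}[C_b(F)+O(\Delta)].\tag{11}$$

*Proof:* Both statements are proved in Appendix B. ∎

*Remark 2.1: Finite submodels:* By (11), the polynomial submodels used in [9] give the full bound up to a factor $1+O(\Delta)$, once they include degree $2k$.

*Remark 2.2: Generalized moments:* With one or two modes, SPADE estimates the mean of $y^\mu+R(y)$ [8], [9]. Here $R$ satisfies the hypothesis of Lemma 1 with $m=\mu+2$. The function $\Delta^{-\mu}R(\Delta x)$ then has cost $O(\Delta^{1-k})$. By (7), formula (10) also holds for these generalized moments, with the same constant.

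### C. Closed-form bounds for $d=1$

Let $\pi_j$ be the monic orthogonal polynomials of $F$. Write $h_j=\int\pi_j^2\,dF$, and let $\sigma_j$ be the sum of the zeros of $\pi_j$. The number $h_j$ is a ratio of consecutive Hankel determinants [21]. Let $h_j(Q)$ be the same quantity for $Q$. The only nonzero entry of $G$ is
$$g_k=\|w_k^\circ\|^{-2}=(k!)^2/h_k(Q).$$

**Proposition 3.** *For $d=1$ and extended $F$,*
$$C_{x^{2k-1}}(F)=\tfrac14\,g_k\,h_{k-1},\qquad C_{x^{2k}}(F)=g_k\,(h_k+\sigma_k^2h_{k-1}).\tag{12}$$

*Proof:* Write $b=\lambda_0x^{2k}+\lambda_1x^{2k-1}+\cdots$ and $z(x)=(Bv(x))_k$, so that $c_B=g_kz^2$. The constraint $v'Bv=b$ forces $B_{kk}=\lambda_0$ and $2B_{k,k-1}=\lambda_1$.

The other entries of the last row are free. They contribute terms of degree at most $2k-2$, which the remaining block of $B$ can cancel. Hence $z$ ranges over
$$z=\lambda_0x^k+\tfrac12\lambda_1x^{k-1}+(\text{any polynomial of degree}\le k-2).\tag{13}$$
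Since $x^k-\pi_k-\sigma_k\pi_{k-1}$ has degree at most $k-2$, the minimizer of $\int z^2dF$ is
$$z=\lambda_0\pi_k+(\lambda_0\sigma_k+\tfrac12\lambda_1)\,\pi_{k-1}.\tag{14}$$
This gives (12). ∎

*Remark 3.1: When SPADE is optimal:* Let $m_j=\int x^jdF$. The SPADE constants are $\frac14g_km_{2k-2}$ for $\mu=2k-1$ and $g_km_{2k}$ for $\mu=2k$ [6], [9]. They correspond to taking $z$ proportional to $x^\ell$, where $\ell=\lfloor\mu/2\rfloor$.

This choice is optimal exactly when $x^\ell$ is orthogonal to all polynomials of degree at most $k-2$. The condition always holds for $\mu\le2$. It holds for $\mu=3$ if and only if $m_1=0$. It never holds for $\mu\ge4$, because $\int x^\ell x^{\ell-2}dF>0$. The gap found in [9] is therefore due to the measurement.

*Remark 3.2: Size of the gap:* The ratio of the SPADE constant to (12) does not depend on the aperture. For a uniform object, $h_\ell=4^\ell/[(2\ell+1)\binom{2\ell}{\ell}^2]$, and the ratio is
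$$4^{-\ell}\binom{2\ell}{\ell}^2\sim\frac{4^\ell}{\pi\ell}.\tag{15}$$
It is about $19$ for $\mu=8$ and $62$ for $\mu=10$.

For a general extended object, let $r$ be the largest value of $|x|$ on its support. Taking the Chebyshev polynomial of $[-r,r]$ in (13) shows that the ratio is at least $4^{\ell-1}m_{2\ell}/r^{2\ell}$. Since $m_{2\ell}^{1/(2\ell)}\to r$, this lower bound is $2^{(1-o(1))\mu}$.

*Remark 3.3: Source of the gain:* SPADE counts photons in a mode whose response to a source at $x$ is proportional to $x^k$. A small admixture of brighter, lower-order modes changes the response to (14). This cancels much of the shot noise and preserves the sensitivity to the highest moment. For a uniform object and $\mu=4$, the response $x^2$ becomes $x^2-\frac13$.

### D. An example for $d=2$

Let $F$ and $Q$ be uniform on the unit disc, and let $b=|x|^{2k}$. Put $\zeta=x_1+ix_2$. The Zernike polynomial with leading term $\zeta^j\bar\zeta^{k-j}$ has mean square $1/[(k+1)\binom kj^2]$. Expanding $(p\cdot x)^k/k!$ then shows that the $k+1$ modes dual to these leading terms are orthogonal. Each has squared norm $4^k(k!)^2(k+1)$.

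By convexity, (4) has a rotation-invariant minimizer. Its response in the $j$th mode is $t_j\zeta^j\bar\zeta^{k-j}$ plus free lower-order terms of the same angular frequency, where $\sum_jt_j=1$. Therefore
$$C_b(F)=4^k(k!)^2\min_{\sum t_j=1}\sum_{j=0}^k t_j^2\binom kj^{-2}=\frac{4^k(k!)^2}{\binom{2k}k}.\tag{16}$$
Counting photons in the unmodified modes omits the lower-order terms and gives $4^k(k!)^2/(k+1)$. The gain is the Catalan number $\binom{2k}k/(k+1)$.

### E. Comparison with numerical results

Table I compares (12) with the prefactors reported in [9] for a uniform object. Those values are fits over nonzero sizes in a Poisson version of the model, so exact agreement is not expected. They agree with the limits to about 10%. The table plays no part in the proofs.

**Table I.** Prefactors for a uniform object. The Gaussian $Q$ has variance $1/4$, and the rectangular $Q$ is uniform on $[-1,1]$.

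| $\mu$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| Gaussian, (12) | 1 | 1.33 | 2.67 | 2.84 | 8.53 | 8.78 | 35.1 |
| Gaussian, fit in [9] | 1.0 | 1.2 | 2.5 | 2.8 | 8.9 | 9.6 | 36 |
| Rectangular, (12) | 0.75 | 1 | 3.75 | 4 | 35 | 36 | 567 |
| Rectangular, fit in [9] | 0.75 | 0.91 | 3.6 | 4.0 | 36 | 38 | 590 |
| SPADE/optimum, (15) | 1 | 1 | 1 | 2.25 | 2.25 | 6.25 | 6.25 |

## IV. Unknown Objects

The minimizer in (4) depends on $F$, and Cramér–Rao bounds apply only to unbiased estimators. We now show that neither fact changes the constant. Let $n=N\Delta^{2k}$, which we assume to be sufficiently large. Write $\mathrm{MSE}(F)=\mathbb E_F(\hat\beta-\beta(F))^2$.

**Proposition 4.**

*(a) For each $\lambda>0$ there is a two-stage scheme that measures one photon at a time and is exactly unbiased for every object. Uniformly over objects with $M\succeq\lambda I$, it satisfies*
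$$n\,\mathrm{MSE}(F)\le C_b(F)+O(\Delta+n^{-1/3}).$$

*(b) Let $F$ be extended, and let $F_t=(1+ts)F$ with $s$ as in (11). Every measurement on the $N$ photons and every estimator, biased or not, satisfy*
$$\sup_{|t|\le n^{-1/3}}n\,\mathrm{MSE}(F_t)\ge C_b(F)-O(\Delta+n^{-1/3}).$$

**Proposition 5.** *As $\Delta\to0$ and $n\to\infty$,*
$$\inf\sup_F\,n\,\mathrm{MSE}(F)\longrightarrow C_b^*:=\inf_{B\in\mathcal B_b}\max_{x\in K}c_B(x).\tag{17}$$
*The infimum on the left is over all measurements and estimators, and the supremum is over all objects on $K$. Nonadaptive one-photon measurements attain the limit. For $d=1$ and $\mu\ge2$,*
$$C^*_{x^\mu}=4^{1-k}g_k.\tag{18}$$

*Proof:* Both propositions are proved in Appendix C. ∎

*Remark 5.1: Chebyshev modes:* The optimal response in (18) is a Chebyshev polynomial, so the receiver needs to know only the field of view. Its worst-case error is smaller than that of SPADE by the factor $4^{\lfloor\mu/2\rfloor-1}$.

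## V. Multiple Moments

### A. Collective measurements

**Proposition 6.** *Let $b_1,\dots,b_r$ be nonconstant polynomials. Put $k_i=\lceil\frac12\deg b_i\rceil$, and fix $B_i\in\mathcal B_{b_i}$. There is one joint measurement on the $N$ photons whose $r$ outputs satisfy*
$$N\Delta^{2k_i}\,\mathrm{MSE}_i(F)\le\int c_{B_i}\,dF+O(\Delta)+o(1),\qquad1\le i\le r,$$
*uniformly in $F$. The term $o(1)$ refers to $N\to\infty$ at fixed $\Delta$.*

*Proof:* The measurement is constructed in Appendix D. ∎

Taking the minimizers in (4) shows that all the bounds (10) can be attained together.

### B. One photon at a time

Let $d=1$ and fix an extended $F$. Define
$$b_{2k-1}=x^{2k-1},\qquad b_{2k}=x^{2k}-2\sigma_kx^{2k-1}.$$
These are the ordinary monomials when $F$ is symmetric. By (14), their constants are $\frac14g_kh_{k-1}$ and $g_kh_k$.

For an estimator of the mean of $b_\mu$ that is unbiased for all objects, define the efficiency at $F$ by
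$$\eta_\mu=\frac{C_{b_\mu}(F)}{N\Delta^{2k}\,\mathrm{MSE}(F)}.$$

**Proposition 7.** *Suppose that photons are measured one at a time, with arbitrary classical feedback. Then for each $k\ge1$,*
$$\eta_{2k-1}+\eta_{2k}\le1+O(\Delta).\tag{19}$$
*Conversely, let $\omega_1,\dots,\omega_r\in(0,1)$. There is a single one-photon measurement with exactly unbiased estimators such that, for all $k\le r$,*
$$\eta_{2k}\ge\omega_k-O(\Delta),\qquad\eta_{2k-1}\ge1-\omega_k-O(\Delta).$$

*Proof:* Both directions are proved in Appendix D. ∎

*Remark 7.1: Value of collective measurements:* Moments compete only within the pairs $(2k-1,2k)$. If the two constants of a pair are $C$ and $\tilde C$, the best total constant is $(\sqrt C+\sqrt{\tilde C})^2$ photon by photon and $C+\tilde C$ collectively. For a uniform object, $h_k/h_{k-1}=k^2/(4k^2-1)$. The ratio is then about $1.99$ at $k=1$ and increases to $2$.

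## VI. Conclusion

In the subdiffraction regime, the quantum limit for any moment reduces to the least-squares problem (4). The limit is attainable without prior knowledge of the object's shape. In one dimension, SPADE misses it at every order from the fourth on, and the loss grows exponentially with the order.

Our results concern the leading term as $\Delta\to0$ at a fixed moment order, and the remainders are not uniform in $\mu$. We have not treated objects of arbitrary size, asymmetric apertures, or reconstruction of the whole intensity distribution. The optimal modes differ only slightly from those of SPADE, so their sensitivity to crosstalk also needs study.

## Appendix A: Proofs of Lemma 1 and Proposition 1

### Proof of Lemma 1

Let $p_0+[-\Omega,\Omega]^d$ be the cube in Assumption 4. The letter $L$ denotes constants that depend only on $Q$.

*Step 1: Elementary modes.* With $\operatorname{sinc}t=\sin t/t$, define
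$$f_j(t)=t^j\operatorname{sinc}^{j+1}\!\Big(\frac{\Omega t}{j+1}\Big),\qquad f_\alpha(y)=\prod_{i=1}^df_{\alpha_i}(y_i).$$
The function $f_j$ is entire of exponential type $\Omega$. For real $t$,
$$|f_j(t)|\le|t|^j,\qquad|f_j(t)|\le\Big(\frac{j+1}\Omega\Big)^j\Big|\operatorname{sinc}\frac{\Omega t}{j+1}\Big|.$$
Thus $\int f_j^2\,dt\le\pi((j+1)/\Omega)^{2j+1}$.

By the Paley–Wiener theorem, $f_\alpha(y)=\int\hat f_\alpha(p)e^{-ip\cdot y}dp$, where $\hat f_\alpha$ is square integrable and supported in $[-\Omega,\Omega]^d$. By Assumption 4, the functional $\phi\mapsto\int\hat f_\alpha(p-p_0)\phi(p)\,dp$ on $\mathcal H$ has norm at most $c_0^{-1/2}\|\hat f_\alpha\|_2$. Hence there is $\phi_\alpha\in\mathcal H$ with
$$\langle\phi_\alpha,\psi_y\rangle=e^{-ip_0\cdot y}f_\alpha(y),\qquad\|\phi_\alpha\|\le L^{|\alpha|+1}\alpha!.$$

Split each $\gamma$ as $\alpha+\delta$, with $|\alpha|=\lfloor|\gamma|/2\rfloor$ and $|\alpha_i-\delta_i|\le1$ for all $i$. The observable
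$$Y_\gamma=\tfrac12\big(|\phi_\alpha\rangle\langle\phi_\delta|+|\phi_\delta\rangle\langle\phi_\alpha|\big)$$
has mean $E_\gamma(y)=f_\alpha(y)f_\delta(y)$ in the state $\psi_y$. Since $(\lceil j/2\rceil!)^2\le2^jj!$,
$$\sup_{x\in K}\|Y_\gamma\psi_{\Delta x}\|\le L^{|\gamma|+1}\sqrt{\gamma!}\;\Delta^{\lfloor|\gamma|/2\rfloor}.\tag{20}$$

*Step 2: Expansion in the $E_\gamma$.* Consider the Banach space of real power series with no terms of degree below $m$, with norm
$$\|R\|_\theta=\sum_\gamma|R_\gamma|\sqrt{\gamma!}\,\theta^{|\gamma|}.$$
Convergence in this norm implies locally uniform convergence.

The Taylor coefficients of $\operatorname{sinc}t$ are bounded in modulus by those of $e^{t^2/6}$. Both $\alpha_i+1$ and $\delta_i+1$ are at least $(\gamma_i+1)/2$. So the coefficients of $E_\gamma$ are bounded in modulus by those of
$$y^\gamma\prod_i\exp\!\big(\Omega^2y_i^2/(\gamma_i+1)\big).$$
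The lowest-order term of $E_\gamma$ is exactly $y^\gamma$. For integers $a,j\ge0$,
$$\sqrt{(a+2j)!/a!}\le(a+1)^j\sqrt{(2j)!}\le(a+1)^j\,2^jj!.$$
Combining these facts gives, uniformly in $\gamma$,
$$\|E_\gamma-y^\gamma\|_\theta\le\big[(1-2\Omega^2\theta^2)^{-d}-1\big]\,\|y^\gamma\|_\theta.$$

Fix $\theta<1/A$ small enough that the bracket lies in $[0,1/2]$. Then $\|R\|_\theta<\infty$. The space is a weighted $\ell^1$ space, so the linear map $y^\gamma\mapsto E_\gamma$ is within $1/2$ of the identity in operator norm. It is therefore invertible, and
$$R=\sum_{|\gamma|\ge m}\xi_\gamma E_\gamma,\qquad\sum_\gamma|\xi_\gamma|\sqrt{\gamma!}\,\theta^{|\gamma|}\le2\|R\|_\theta.$$

By (20), the cost of $R(\Delta x)$ is at most
$$2L\|R\|_\theta\sup_{j\ge m}(L/\theta)^j\Delta^{\lfloor j/2\rfloor}.$$
For $\Delta\le(\theta/L)^2$, the supremum is attained at $j=m$ or $j=m+1$. This proves the lemma. ∎

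### Proof of Proposition 1

By (5),
$$X_B\psi_{\Delta x}=\sum_\alpha\Delta^{-|\alpha|}\big[(Bv(x))_\alpha+O(\Delta^2)\big]u_\alpha.$$
The terms with $|\alpha|=k$ give the leading term of (8). The others have norm $O(\Delta^{1-k})$.

The bias is
$$\langle\psi_{\Delta x},X_B\psi_{\Delta x}\rangle-b(x)=\sum_{\alpha,\gamma}B_{\alpha\gamma}\Delta^{-|\alpha|-|\gamma|}R^{\alpha\gamma}(\Delta x),$$
where $R^{\alpha\gamma}(y)=a_\alpha(y)a_\gamma(y)-y^{\alpha+\gamma}$.

By (3), each $a_\alpha$ satisfies the coefficient bound of Lemma 1. Products preserve this bound, with a larger $A$, because
$$\sum_{\delta\le\gamma}\frac1{\sqrt{\delta!\,(\gamma-\delta)!}}\le\frac{2^{|\gamma|}}{\sqrt{\gamma!}}.$$
Put $j=|\alpha|+|\gamma|\le2k$. By (5), $R^{\alpha\gamma}$ has no terms of degree below $j+2$. Its contribution to the bias thus has cost $O(\Delta^{-j+\lfloor j/2\rfloor+1})=O(\Delta^{1-k})$.

For the last claim, measure $X_B$ with probability $1-\Delta$ and divide the result by $1-\Delta$. Otherwise, estimate the negative of the bias and divide the result by $\Delta$. The mean is exactly $b(x)$. The second moment is $\|X_B\psi_{\Delta x}\|^2/(1-\Delta)+O(\Delta^{1-2k})$. ∎

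## Appendix B: Proofs of Lemma 2 and Proposition 2

### Proof of Lemma 2

Put $T=ZM$. Its rows of degree below $k$ vanish, so $S_{\alpha\gamma}=0$ when $|\alpha|,|\gamma|<k$. Since $S$ is Hankel, $S_{\alpha\gamma}=0$ whenever $|\alpha|+|\gamma|\le2k-2$. It follows that $\int s\,dF=0$ and that
$$T_{\alpha\gamma}=0\quad\text{unless }|\alpha|=k\text{ and }|\gamma|\ge k-1.\tag{21}$$

Regard $\Psi(x)=\psi_{\Delta x}$ as a vector-valued function in $L^2(F)$. Let $\Pi$ be the orthogonal projection onto vector-valued polynomials of degree at most $k$. From (3) and $M\succ0$,
$$\|\Psi-\Pi\Psi\|=O(\Delta^{k+1}),\qquad\Pi\Psi=\sum_{|\alpha|\le k}x^\alpha q_\alpha,\qquad q_\alpha=\Delta^{|\alpha|}w_\alpha+O(\Delta^{k+1}).$$
The operator $X$ acts on values and $\Pi$ acts on the variable $x$, so they commute. Hence
$$\|X\Pi\Psi\|\le\|X\Psi\|=\|X\|_\rho,\qquad\|Xq_\alpha\|=O(\|X\|_\rho).\tag{22}$$

Now write
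$$\langle\Psi,X\Psi\rangle=\langle\Pi\Psi,X\Pi\Psi\rangle+\langle\Psi-\Pi\Psi,X\Psi\rangle+\langle X\Pi\Psi,\Psi-\Pi\Psi\rangle$$
pointwise in $x$, and integrate against $s\,dF$. Since $s$ is bounded on $K$, the last two terms contribute $O(\Delta^{k+1})\|X\|_\rho$. The first term contributes
$$\sum_{\alpha,\gamma}S_{\alpha\gamma}\langle q_\alpha,Xq_\gamma\rangle=\operatorname{Re}\sum_{\alpha,\gamma}T_{\alpha\gamma}\langle q_\alpha,Xq_\gamma\rangle.\tag{23}$$

Let $|\alpha|=k$. By parity, $w_\alpha=w_\alpha^\circ+\sum_{|\delta|\le k-2}\kappa_{\alpha\delta}w_\delta$ for some constants $\kappa_{\alpha\delta}$. Therefore
$$q_\alpha=\Delta^kw_\alpha^\circ+\sum_{|\delta|\le k-2}\kappa_{\alpha\delta}\Delta^{k-|\delta|}q_\delta+O(\Delta^{k+1}).$$
Insert this into (23). The last term is negligible by (22). For the middle terms, (21) lets us assume $\|q_\gamma\|=O(\Delta^{k-1})$, so
$$\Delta^{k-|\delta|}\,|\langle Xq_\delta,q_\gamma\rangle|=O(\Delta^{k+1})\|X\|_\rho.$$

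Since $T_{\alpha\gamma}=\int(Zv)_\alpha x^\gamma dF$, the first term gives $\Delta^k\operatorname{Re}\int\langle\chi_x,X\Pi\Psi\rangle\,dF$. We may drop $\Pi$ here, because it commutes with $X$ and fixes $\chi$. This proves (9). ∎

### Proof of Proposition 2

Let $B$ attain the minimum $C=C_b(F)$ in (4). Since $\deg b\ge2k-1$, some row of $B$ of degree $k$ is nonzero. Since $M\succ0$, we get $C>0$.

*Upper bound.* For every admissible $\nu$, Proposition 1 and (7) give
$$\Big|\int b\,d\nu\Big|\le\big[\|X_B\|_\rho+O(\Delta^{1-k})\big]\sqrt{J_F(\nu)}.\tag{24}$$
By (8), $H_b(F)\le\Delta^{-2k}[C+O(\Delta)]$.

*Lower bound.* Put $Z=GB$ and $S=\frac12(GBM+MBG)$. Stationarity in (4) gives $\operatorname{tr}(DS)=0$ for every symmetric $D$ with $v'Dv=0$. Take $D$ to be the difference of two symmetrized matrix units with the same index sum. This shows that $S$ is Hankel, so Lemma 2 applies.

The Gram matrix of the $w_\alpha^\circ$ is the inverse of the nonzero block of $G$. Hence
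$$\int\|\chi_x\|^2dF=\int c_B\,dF=C,\qquad\int bs\,dF=\operatorname{tr}(BS)=C.$$
The Cauchy–Schwarz inequality in (9) now gives (11). Also $J_F(sF)>0$ by (24). Taking $\nu=sF$ in (2) gives $H_b(F)\ge\Delta^{-2k}[C-O(\Delta)]$. ∎

## Appendix C: Proofs of Propositions 4 and 5

### Proof of Proposition 4

(a) Let $\mathcal M$ be the compact convex set of moment matrices with $M\succeq\lambda I$. We may assume that it is nonempty. For $M\in\mathcal M$, let $B(M)$ be the minimizer in (4) of least Frobenius norm.

The objective is strongly convex in the rows of degree $k$, uniformly on $\mathcal M$. The least-norm choice of the remaining block is an affine function of these rows. So $B(M)$ is continuous and bounded on $\mathcal M$.

In the first stage, spend $\lceil n^{-1/3}N\rceil$ photons on each monomial of degree at most $2k$, using Lemma 1. Project the resulting matrix onto $\mathcal M$ to obtain $\hat M$. If $M\in\mathcal M$, then $\mathbb E\|\hat M-M\|=O(n^{-1/3})$.

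In the second stage, apply Proposition 1 with $\hat B=B(\hat M)$ to the remaining photons and average the outputs. The result is unbiased for every object, conditionally on the first stage. By the optimality of $\hat B$ for $\hat M$,
$$\begin{aligned}\operatorname{tr}(G\hat BM\hat B)&\le\operatorname{tr}(G\hat B\hat M\hat B)+O(\|\hat M-M\|)\\&\le\operatorname{tr}\big(GB(M)\hat MB(M)\big)+O(\|\hat M-M\|)\\&\le C_b(F)+O(\|\hat M-M\|).\end{aligned}$$
The second stage has $N(1-O(n^{-1/3}))$ photons. Taking expectations proves (a).

(b) Let $C=C_b(F)$ and $\tau=n^{-1/3}$. For $|t|\le\tau$ we have $\rho_{F_t}\succeq(1-\tau\|s\|_\infty)\rho_F$. By (2) and (11),
$$NJ_{F_t}(sF)\le n\,[C+O(\Delta+\tau)].$$
The likelihood ratio of any measurement is a positive polynomial in $t$ with bounded coefficients, so the model is regular. Also $\beta(F_t)=\beta(F)+Ct$. The two inequalities of Section II-A give
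$$\sup_{|t|\le\tau}\mathrm{MSE}(F_t)\ge\frac{C^2}{n[C+O(\Delta+\tau)]+\pi^2n^{2/3}},$$
which proves (b). ∎

### Proof of Proposition 5

Averaging $N$ copies of the estimator in Proposition 1 gives the upper bound in (17).

The function $\int c_B\,dF$ is convex in $B$. It is linear and weakly continuous in $F$, which ranges over a compact convex set. Sion's minimax theorem [22] therefore gives $C_b^*=\sup_FC_b(F)$.

Let $U$ be the uniform distribution on $K$. The object $(1-\epsilon)F+\epsilon U$ is extended, and its constant is at least $(1-\epsilon)C_b(F)$. So the supremum may be restricted to extended objects. Proposition 4(b) then gives the lower bound.

For $d=1$, we minimize $g_k\max z^2$ over (13). Among monic polynomials of degree $\ell\ge1$, the Chebyshev polynomial has the least maximum modulus on $[-1,1]$, namely $2^{1-\ell}$ [21]. It has no term of degree $\ell-1$. For $\mu=2k$ this gives $4^{1-k}g_k$. For $\mu=2k-1\ge3$ it gives $\frac14\,4^{2-k}g_k$, which is the same value. ∎

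## Appendix D: Proofs of Propositions 6 and 7

### Proof of Proposition 6

Put $X_i=X_{B_i}$. Reserve $\lceil\Delta N\rceil$ photons to estimate the bias of each $X_i$. By Proposition 1, subtracting this estimate adds a variance $O(\Delta^{1-2k_i}/N)$.

Let $\bar X_i$ be the average of $X_i$ over the remaining $N_1$ photons. Measure $\bar X_1,\dots,\bar X_r$ in turn, using the Kraus operators
$$(2\pi\epsilon^2)^{-1/4}\exp\!\big(-(\xi-\bar X_i)^2/(4\epsilon^2)\big),\qquad\xi\in\mathbb R,\quad\epsilon^2=N_1^{-4/3}.$$
The outcome $\xi$ is distributed as a sharp measurement of $\bar X_i$ plus independent Gaussian noise of variance $\epsilon^2$.

Averaged over $\xi$, this operation multiplies the coherence between eigenvalues $a$ and $\tilde a$ by $e^{-(a-\tilde a)^2/(8\epsilon^2)}$. This is the same as applying $e^{it_iX_i}$ to every photon, with a common centered Gaussian $t_i$ of variance $N_1^{-2/3}/4$. Before the $j$th measurement, the state is thus a mixture of states $(V\rho_FV^*)^{\otimes N_1}$, where
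$$V=e^{it_{j-1}X_{j-1}}\cdots e^{it_1X_1}.$$

The numbers $\langle X_i\psi_y,X_j\psi_y\rangle$ are real, so $\operatorname{tr}\rho_F[X_i,X_j]=0$. At fixed $\Delta$, conjugation by $V$ therefore changes the mean of $X_j$ by $O(|t|^2)$. It changes the variance by $O(|t|)$.

As an estimator of $\operatorname{tr}\rho_FX_j$, the $j$th outcome thus has mean-square error at most $\|X_j\|_\rho^2/N_1+O(N_1^{-4/3})$. The constant here depends on $\Delta$ but not on $F$. Equation (8) completes the proof. ∎

### Proof of Proposition 7

*The inequality.* For $j\in\{k-1,k\}$, put $\hat\pi_j=\pi_j/\sqrt{h_j}$. By (14), the optimal response for $b_{k+j}$ is a positive multiple of $\hat\pi_j$. Rescale the matrix $Z$ from the proof of Proposition 2 so that $\chi_x=\hat\pi_j(x)w_k^\circ$. The resulting score $s_j$ satisfies
$$\Big(\int b_{k+j}\,s_j\,dF\Big)^2=C_{b_{k+j}}(F)/g_k.\tag{25}$$

Take any one-photon measurement, and dilate it to a projective measurement on a space containing $\mathcal H$. The classical score of its outcome in the direction $s_jF$ is bounded by $\|s_j\|_\infty$, so it defines an observable $X_j$. The two observables commute. The Fisher information in direction $j$ is
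$$I_j=\operatorname{tr}\rho_{s_jF}X_j=\|X_j\|_\rho^2.$$

Put $I=I_{k-1}+I_k$ and $\Psi_j=\int\hat\pi_j(x)\psi_{\Delta x}\,dF$. Adding the two instances of (9) gives
$$I\le\Delta^kg_k^{-1/2}\,\|X_k\Psi_k+X_{k-1}\Psi_{k-1}\|+O(\Delta^{k+1})\sqrt I.$$
Because the observables commute, the cross terms cancel in the identity
$$\|X_k\Psi_k+X_{k-1}\Psi_{k-1}\|^2+\|X_k\Psi_{k-1}-X_{k-1}\Psi_k\|^2=\sum_{i,j\in\{k-1,k\}}\|X_i\Psi_j\|^2.$$
By Bessel's inequality, the right side is at most $I$. Hence $I\le\Delta^{2k}[g_k^{-1}+O(\Delta)]$, uniformly over measurements.

With feedback, this bound holds for each photon conditionally on the earlier outcomes. By the chain rule for Fisher information, the two total informations sum to at most $N\Delta^{2k}[g_k^{-1}+O(\Delta)]$. The classical Cramér–Rao inequality and (25) now give (19).

*Attainability.* For $0\le j\le r$, let $u_a^{(j)}$ be the dual modes constructed with $k=j$. Write $\pi_j=\sum_a\pi_{ja}x^a$, and define
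$$A_j=\Delta^jg_j^{-1/2},\qquad e_j=A_j\sum_{a\le j}\pi_{ja}\Delta^{-a}u_a^{(j)}.$$
Then $e_j=w_j^\circ/\|w_j^\circ\|+O(\Delta)$, so these vectors are orthonormal up to $O(\Delta)$. By (5),
$$\langle e_j,\psi_{\Delta x}\rangle=A_j\tilde\pi_j(x),\qquad\tilde\pi_j=\pi_j+O(\Delta^2).$$

For $j\in\{k-1,k\}$, the function $b_{k+j}-\tilde\pi_k\tilde\pi_j$ has cost $O(\Delta^{1-k})$. Indeed, $\pi_k\pi_j-\tilde\pi_k\tilde\pi_j$ is handled as in Proposition 1. The polynomial $b_{k+j}-\pi_k\pi_j$ has degree at most $2k-2$, so Lemma 1 applies to it.

Put $e_k^\pm=\sqrt{1-\omega_k}\,e_k\pm\sqrt\Delta\,e_{k-1}$. For $1\le k\le r$, use the measurement elements
$$\lambda\omega_k|e_k\rangle\langle e_k|,\qquad\tfrac\lambda2|e_k^+\rangle\langle e_k^+|,\qquad\tfrac\lambda2|e_k^-\rangle\langle e_k^-|.$$
Their sum has norm at most $\lambda(1+O(\Delta))$. We can therefore choose $\lambda=1-O(\Delta)$ and still leave probability $\Delta$ for each of the $2r$ bias corrections. A null outcome completes the measurement.

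For order $2k$, output $1/(\lambda\omega_kA_k^2)$ when the first element occurs. The mean is $\tilde\pi_k^2$, and the second moment is $\tilde\pi_k^2/(\lambda\omega_kA_k^2)$.

For order $2k-1$, output $\pm1/\big(2\lambda\sqrt{(1-\omega_k)\Delta}\,A_kA_{k-1}\big)$ when the other two elements occur. The mean is $\tilde\pi_k\tilde\pi_{k-1}$, and the second moment is
$$\frac{\Delta A_{k-1}^2\tilde\pi_{k-1}^2+(1-\omega_k)A_k^2\tilde\pi_k^2}{4\lambda(1-\omega_k)\Delta A_k^2A_{k-1}^2}=\frac{\pi_{k-1}^2+O(\Delta)}{4(1-\omega_k)A_k^2}.$$

Each estimator also outputs its own bias correction, divided by $\Delta$, when that correction is selected. It outputs zero in all other cases. This makes it exactly unbiased and adds $O(\Delta^{1-2k})$ to its second moment. Integrating over $F$ and averaging over the $N$ photons gives the stated efficiencies. ∎
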